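\documentclass[final,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\SOT}{{\rm (\dag)}}
\newcommand{\sod}[1]{\langle #1 \rangle}
\newcommand{\lorth}{{}^\perp}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
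\newtheorem*{convention}{Conventions}

\begin{document}

\title{Spherelike objects on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the objects with two-dimensional graded endomorphism algebra on del Pezzo surfaces. Every indecomposable one is the image of a point under a fully faithful functor from the projective line. On blow-ups of K3 surfaces in distinct points, and on minimal surfaces with $p_g+q\geq2$, we determine how such objects arise from spherical ones.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\noindent
An object of a triangulated category is \emph{spherelike} if its graded endomorphism algebra has dimension two. If it is also a Calabi-Yau object, it is spherical in the sense of Seidel and Thomas \cite{ST}. Hochenegger, Kalck and Ploog \cite{HKP} proved that every spherelike object with a Serre dual is spherical in a largest triangulated subcategory. They proposed to develop a theory of spherelike objects alongside that of exceptional objects, whose endomorphism algebra has dimension one.

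The central geometric result on exceptional objects is their classification on del Pezzo surfaces. It is due to Gorodentsev and Rudakov \cite{GR} for the plane and to Kuleshov and Orlov \cite{KO} in general. For spherelike objects, the literature offers examples \cite{HKP,HM} and a study of those which are structure sheaves of divisors \cite{HP}. The spherical subcategories computed in \cite[\S5]{HKP} all belong to objects with the following property.

\medskip\noindent
\SOT\quad The object is spherical in an admissible subcategory.
\medskip

\noindent
This leaves two questions. What are all the spherelike objects on a given variety? When does \SOT\ account for them? Our main result addresses both for three classes of surfaces. It concerns arbitrary complexes, with the second endomorphism in an arbitrary degree.

\begin{theorem*}[Theorems~\ref{thm:delpezzo}, \ref{thm:K3} \& \ref{thm:minimal}]
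Let $F$ be a spherelike object on a smooth projective surface $X$.
\begin{enumerate}
\item Let $X$ be a del Pezzo surface. Then $F$ is a sum of two orthogonal exceptional objects, or the image of a skyscraper sheaf under a fully faithful functor $\Db(\IP^1)\to\Db(X)$.
\item Let $X$ be the blow-up of a K3 surface in distinct points. Then $F$ is a sum of two shifted line bundles on different exceptional curves or, up to a line bundle twist, the pull-back of a spherical object.
\item Let $X$ be minimal with $p_g+q\geq2$. Then $F$ is spherical, or a shifted line bundle on a fibre of a ruling, or a $1$-spherelike object supported on a multiple fibre of an elliptic fibration.
\end{enumerate}
\end{theorem*}

Part (1) is the counterpart of the theorem of Kuleshov and Orlov. Combined with it, it produces every spherelike object on a del Pezzo surface from one full exceptional collection, by mutations followed by a single cone or direct sum. Part (2) is a converse to the blow-up construction of \cite[\S5.2]{HKP}. On all surfaces in the theorem, \SOT\ holds except for the objects on multiple fibres, and for those it fails; see Corollary~\ref{cor:dagger}.

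\begin{example*}
The projective plane has no spherelike objects. On a quadric surface, there are spherelike vector bundles of rank two. See Examples~\ref{ex:plane} and \ref{ex:quadric}.
\end{example*}

Several tools come from earlier work. Restriction to an anticanonical curve and Mukai's lemma \cite{Mukai} are the basic techniques of \cite{KO}; the former is applied to complexes by Pirozhkov \cite{Pir1}. The passage from a complex to its cohomology sheaves follows Ishii and Uehara \cite{IU}. Part (3) is related to Pirozhkov's theorem \cite{Pir2} that a curve supporting an admissible subcategory has a $K$-negative component. The use of $\Pic^0$ in its proof goes back to \cite{KaOk} and \cite{Pir2}.

We do not obtain a classification on all surfaces. Rational surfaces other than del Pezzo surfaces, infinitely near blow-ups and most surfaces with $p_g+q\leq1$ remain open, and Section~\ref{sec:examples} shows that new phenomena occur there. In parts (2) and (3), spherical objects serve as building blocks and are not classified further, nor are the objects on multiple fibres.

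\begin{convention}
The ground field is $\kk=\mathbb{C}$. A surface is smooth, projective and connected. Its canonical bundle is $\omega$ and its canonical class is $K$. Functors between derived categories are derived without change of notation. We write $\Hom^n(A,B)=\Hom(A,B[n])$, let $\Hom^\bullet(A,B)$ be the sum of these spaces, and put $\ext^n=\dim\Hom^n$. The cohomology sheaves of $F$ are $\HH^j(F)$.
\end{convention}

\section{Preliminaries}

\noindent
Throughout, $X$ is a surface. The facts collected here are standard or taken from \cite{HKP}.

\subsubsection*{Spherelike objects}
An object $F\in\Db(X)$ is \emph{$d$-spherelike} if $\Hom^\bullet(F,F)=\kk\oplus\kk[-d]$. In particular, $\chi(F,F)\in\{0,2\}$. Serre duality reads
\[ \Hom^n(F,F\otimes\omega)\cong\Hom^{2-n}(F,F)^* . \]
A spherelike object is spherical if and only if $F\cong F\otimes\omega$, and then $d=2$. A decomposable spherelike object is the sum of two exceptional objects which are orthogonal in both directions.

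If $F$ is $2$-spherelike, there is a non-zero morphism $F\to F\otimes\omega$, unique up to scalars. Its cone is the \emph{asphericity} $Q_F$, and by \cite[Lem.~4.1]{HKP}
\begin{equation}\label{eq:asph}
 \Hom^\bullet(F,Q_F)=0 .
\end{equation}
The spherical subcategory of $F$ is $\DD_F=\lorth Q_F$. See \cite[\S4]{HKP} for general $d$.

\subsubsection*{Riemann-Roch}
For a class $v$ of rank $r$ with Chern classes $c_1,c_2$,
\begin{equation}\label{eq:RR}
 \chi(v,v)=r^2\chi(\OO_X)+(r-1)c_1^2-2rc_2 .
\end{equation}

\subsubsection*{Self-extensions}
We need Mukai's lemma in the following form.

\begin{lemma}\label{lem:mukai}
Let $A\to M\to B$ be a triangle in $\Db(X)$ with $\Hom(A,B)=0$ and $\Hom^2(B,A)=0$. Then $\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(M,M)$.
\end{lemma}

\begin{proof}
Represent the triangle by a short exact sequence of complexes of injective sheaves. The complex computing $\Hom^\bullet(M,M)$ then has a three-step filtration, whose subquotients compute
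\[ \Hom^\bullet(B,A),\qquad \Hom^\bullet(A,A)\oplus\Hom^\bullet(B,B),\qquad \Hom^\bullet(A,B). \]
In the spectral sequence, only two differentials involve the degree one part of the middle term. One starts in $\Hom(A,B)$ and the other ends in $\Hom^2(B,A)$. So this part survives.
\end{proof}

A non-zero sheaf $T$ of finite length has $\chi(T,T)=0$ and $T\cong T\otimes\omega$, so that
\begin{equation}\label{eq:finite}
 \ext^1(T,T)=2\dim\Hom(T,T)\geq2 .
\end{equation}

\begin{lemma}\label{lem:nopoints}
The cohomology sheaves of a spherelike object have no non-zero subsheaves of finite length.
\end{lemma}

\begin{proof}
Let $F$ be spherelike and $H=\bigoplus_j\HH^j(F)$. The spectral sequence
\[ E_2^{p,q}=\bigoplus_j\Ext^p(\HH^j(F),\HH^{j+q}(F))\;\Longrightarrow\;\Hom^{p+q}(F,F) \]
is concentrated in $0\leq p\leq2$. Hence the column $p=1$ survives. So does the identity, which lies in the column $p=0$. Thus $\ext^1(H,H)\leq1$.

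Let $T\subset H$ be the largest subsheaf of finite length. Then $\Hom(T,H/T)=0$ and $\Ext^2(H/T,T)=\Hom(T,(H/T)\otimes\omega)^*=0$. Lemma~\ref{lem:mukai} gives $\ext^1(T,T)\leq1$, and $T=0$ by \eqref{eq:finite}.
\end{proof}

\subsubsection*{Elliptic curves}
On a smooth curve, every complex is a sum of shifted sheaves. Let $D$ be an elliptic curve. We count skyscraper sheaves as stable, of rank $0$ and degree $1$. By \cite{Atiyah}, a stable sheaf on $D$ has coprime rank and degree. An indecomposable sheaf $G$ is an iterated extension of $h$ copies of one stable sheaf, and $\dim\Hom^\bullet(G,G)=2h$.

\begin{lemma}\label{lem:elliptic}
Let $0\neq G\in\Db(D)$ with $\dim\Hom^\bullet(G,G)\leq4$. Up to shift, $G$ is one of the following:
\begin{itemize}
\item[(a)] a stable sheaf;
\item[(b)] a semistable sheaf with two Jordan-H\"older factors;
\item[(c)] $G_1\oplus G_2[m]$ with $m\neq0$, where $G_1$ and $G_2$ are non-isomorphic stable sheaves of the same rank and degree.
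\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is indecomposable, then $h\leq2$. Otherwise it has exactly two summands, which are shifts of stable sheaves $G_1,G_2$ with $\Hom^\bullet(G_1,G_2)=0$. Then $G_1\not\cong G_2$. Moreover $\chi(G_1,G_2)=0$, so the two primitive vectors (rank, degree) coincide.
\end{proof}

\section{Del Pezzo surfaces}

\noindent
In this section, $-K$ is ample. We put $\deg=-K.c_1$ and $\mu=\deg/\operatorname{rk}$. A parity observation will be used four times.

\begin{lemma}\label{lem:parity}
If a class $v$ has coprime rank and degree, then $\chi(v,v)$ is odd.
\end{lemma}

\begin{proof}
We use \eqref{eq:RR} with $\chi(\OO_X)=1$. For odd rank the claim is clear. For even rank, $\chi(v,v)\equiv c_1^2\equiv K.c_1 \pmod 2$, and the degree is odd.
\end{proof}

\subsection{Reduction to sheaves}

Let $F$ be an indecomposable spherelike object. The system $|-K|$ has positive dimension and its general member is a smooth elliptic curve. Choose such a member $i\colon D\hookrightarrow X$ which is not an associated curve of any $\HH^j(F)$, and write $F_D=i^*F$.

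By Lemma~\ref{lem:nopoints}, the equation of $D$ is a non-zero divisor on every $\HH^j(F)$. Therefore $\HH^j(F_D)=\HH^j(F)|_D$. Since $D$ is ample, this restriction is non-zero whenever $\HH^j(F)$ is.

\begin{proposition}\label{prop:sheaf}
Up to shift, $F$ is a sheaf $M$, and $M|_D$ is semistable with two Jordan-H\"older factors.
\end{proposition}

\begin{proof}
Apply $\Hom^\bullet(F,-)$ to the triangle $F\otimes\omega\to F\to i_*F_D$. The first two terms give spaces of dimension two, so $\dim\Hom^\bullet(F_D,F_D)\leq4$. We go through the cases of Lemma~\ref{lem:elliptic}.

In case (a), the rank and degree of $F$ are coprime. Then $\chi(F,F)$ is odd by Lemma~\ref{lem:parity}, which is impossible.

In case (c), $F$ has exactly two cohomology sheaves $A=\HH^a(F)$ and $B=\HH^b(F)$, with $a<b$. Their restrictions to $D$ are non-isomorphic stable sheaves of the same rank and degree. For all $n\geq1$ we have
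\[ \Hom_D\big(A|_D,(B\otimes\omega^n)|_D\big)=0 . \]
Indeed, in positive rank the target has smaller slope, and in rank zero the two sheaves are supported at different points. The exact sequences
\[ 0\to B\otimes\omega^{n+1}\to B\otimes\omega^n\to(B\otimes\omega^n)|_D\to0 \]
now give $\Hom(A,B\otimes\omega)\cong\Hom(A,B\otimes\omega^n)$ for all $n\geq1$. This group vanishes for $n\gg0$, because $\omega^{-1}$ is ample and $B$ has no subsheaf of finite length. By Serre duality, $\Ext^2(B,A)=0$. Hence the class of $F$ in $\Ext^{b-a+1}(B,A)$ is zero and $F$ decomposes, a contradiction.

So we are in case (b), and $F$ has a single cohomology sheaf.
\end{proof}

From now on $F=M$ is a sheaf. It has rank $r=2r_0$ and degree $2e_0$, where $r_0$ and $e_0$ are coprime. We call $M$ a \emph{point of a pencil} if $M\cong\Phi(\kk(p))$ for a fully faithful functor $\Phi\colon\Db(\IP^1)\to\Db(X)$ and some $p\in\IP^1$.

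\subsection{Torsion sheaves}

\begin{proposition}\label{prop:torsion}
If $r=0$, then $M$ is a line bundle on a fibre of a conic bundle $X\to\IP^1$, and it is a point of a pencil.
\end{proposition}

\begin{proof}
The sheaf $M$ is pure of dimension one. Its support cycle $\Gamma$ has $-K.\Gamma=2$ and $\Gamma^2=-\chi(M,M)\in\{0,-2\}$.

If $\Gamma$ is integral, adjunction gives $\Gamma^2=2p_a(\Gamma)$. So $\Gamma$ is a smooth rational curve with $\Gamma^2=0$. Otherwise $\Gamma=R_1+R_2$ with integral curves of degree one. By adjunction and the Hodge index theorem, such a curve is a $(-1)$-curve, or it is numerically equivalent to $-K$ and has square $1$. The second possibility would give $\Gamma^2\geq2$, and $R_1=R_2$ would then give $\Gamma^2=-4$. Thus $R_1$ and $R_2$ are distinct $(-1)$-curves with $R_1.R_2\leq1$. They meet, since $M$ is indecomposable.

In both cases $\OO_\Gamma(\Gamma)\cong\OO_\Gamma$. As $H^1(\OO_X)=0$, the curve $\Gamma$ is a fibre $\pi^{-1}(p)$ of a conic bundle $\pi\colon X\to\IP^1$.

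The sheaf $M$ is pure and has length one at each generic point of $\Gamma$. So it is a torsion-free $\OO_\Gamma$-module of rank one. If it were not free at the node, it would split into sheaves on $R_1$ and $R_2$. Hence $M$ is a line bundle on $\Gamma$.

The map $\Pic(X)\to\Pic(\Gamma)$ is surjective. Indeed, a section of $\pi$ has degree one on one component of $\Gamma$ and degree zero on the other, if any, while $R_1$ has degrees $(-1,1)$. Thus $M\cong\pi^*\kk(p)\otimes L$ for some $L\in\Pic(X)$. The functor $\pi^*(-)\otimes L$ is fully faithful.
\end{proof}

\subsection{Sheaves of positive rank}

Let $r>0$. The sheaf $M$ need not be stable for the anticanonical polarisation. We will show that it is stable for a nearby one.

\begin{lemma}\label{lem:locfree}
The sheaf $M$ is locally free and $\mu$-semistable.
\end{lemma}

\begin{proof}
Let $M'\subset M$ be the torsion subsheaf. Since $M/M'$ is torsion-free, $M'|_D$ embeds into the vector bundle $M|_D$, and so vanishes. As $D$ is ample, $M'$ has finite length, and $M'=0$ by Lemma~\ref{lem:nopoints}.

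Put $T=M^{\vee\vee}/M$ and consider the triangle $T[-1]\to M\to M^{\vee\vee}$. Here $M^{\vee\vee}$ is locally free and $T$ has finite length. So $\Ext^1(T,M^{\vee\vee})$ and $\Ext^1(M^{\vee\vee},T)$ vanish. Lemma~\ref{lem:mukai} gives $\ext^1(T,T)\leq1$, whence $T=0$ by \eqref{eq:finite}.

Finally, a saturated subsheaf $N\subset M$ restricts to a subsheaf of the semistable bundle $M|_D$. Hence $\mu(N)\leq\mu(M)$.
\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one saturated subsheaf $0\neq N\subsetneq M$ with $\mu(N)=\mu(M)$. If it exists, it has rank $r_0$ and $c_1(N)\neq c_1(M/N)$.
\end{lemma}

\begin{proof}
Let $N$ be such a subsheaf and $Q=M/N$. Then $N$ is reflexive, hence locally free. Both $N$ and $Q$ are $\mu$-semistable of rank $r_0$ and degree $e_0$. So they are $\mu$-stable.

Let $N'$ be any subsheaf as in the statement, possibly equal to $N$. A non-zero map $N'\to Q$ is injective by stability. Its cokernel is a torsion sheaf of degree zero, so it has finite length. As $N'$ is locally free and $Q$ is torsion-free, the map is an isomorphism.

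This has two consequences. First, the natural map $N'\to Q$ is zero, for otherwise $M$ would split. Hence $N'=N$. Second, $\Hom(N,Q)=0$. Otherwise $N\cong Q$ and $\chi(M,M)=4\chi(N,N)$. But $\chi(N,N)$ is odd by Lemma~\ref{lem:parity}, while $\chi(M,M)\in\{0,2\}$.

Comparing slopes gives $\Ext^2(Q,N)=\Hom(N,Q\otimes\omega)^*=0$. Lemma~\ref{lem:mukai} therefore yields
\[ \ext^1(N,N)+\ext^1(Q,Q)\leq1 . \]
By stability, $N$ and $Q$ are simple and have no self-extensions of degree two. So $\chi(N,N)$ and $\chi(Q,Q)$ lie in $\{0,1\}$. They are odd by Lemma~\ref{lem:parity}, hence both equal $1$.

If $c_1(N)=c_1(Q)$, then \eqref{eq:RR} forces $c_2(N)=c_2(Q)$. In that case $\chi(M,M)=4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a non-empty open cone of ample classes $H$ for which $M$ is $\mu_H$-stable.
\end{lemma}

\begin{proof}
Suppose that the subsheaf $N$ of Lemma~\ref{lem:unique} exists, and put $\xi=c_1(N)-c_1(M/N)$. Then $\xi\neq0$ and $K.\xi=0$. So the ample classes $A$ with $A.\xi<0$ form a non-empty open set $U$. If $N$ does not exist, let $U$ be the whole ample cone.

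Fix $A\in U$ and let $H=-K+\varepsilon A$ with $\varepsilon>0$. Then $\mu_H(N)<\mu_H(M)$. Every other saturated subsheaf $0\neq N'\subsetneq M$ satisfies $\mu(N')\leq\mu(M)-1/r^2$. The slopes $\mu_A(N')$ are bounded above. So $M$ is $\mu_H$-stable for all small $\varepsilon$.

Apply this to a basis $A_1,\ldots,A_\rho$ of $\Pic(X)\otimes\mathbb{Q}$ contained in $U$. For general small $\varepsilon$, the classes $-K+\varepsilon A_j$ are again a basis. The inequalities defining stability are linear in $H$, so $M$ is stable for all positive combinations of these classes.
\end{proof}

\begin{proposition}\label{prop:bundle}
If $r>0$, then $M$ is a point of a pencil.
\end{proposition}

\begin{proof}
Let $v$ be the numerical class of $M$. The walls for $v$ are locally finite in the ample cone \cite[Lem.~4.C.2]{HL}. By Lemma~\ref{lem:stable}, we can choose an ample divisor $H$ on no wall such that $M$ is $\mu_H$-stable. In particular, $M$ is simple. Since $K.H<0$, it has $\Ext^2(M,M)=0$. So $M$ is $1$-spherelike and $\chi(v,v)=0$.

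We claim that every Gieseker $H$-semistable sheaf of class $v$ is stable. Otherwise there is a subsheaf of smaller positive rank with the same reduced Hilbert polynomial. As $H$ lies on no wall, it also has the same value of $c_1/\operatorname{rk}$, by \cite[Thm.~4.C.3]{HL}. Its class is thus $w=\lambda v$ with $0<\lambda<1$. Integrality of rank and degree forces $\lambda=1/2$. Then $w$ has coprime rank and degree, but $\chi(w,w)=0$. This contradicts Lemma~\ref{lem:parity}.

Hence the moduli space of $H$-stable sheaves of class $v$ is projective. Any two such sheaves $M',M''$ have $\Ext^2(M',M'')=0$, again because $K.H<0$. With $\chi(v,v)=0$, we obtain
\[ \Hom^\bullet(M',M'')=
   \begin{cases} \kk\oplus\kk[-1] & \text{if } M'\cong M'',\\ 0 & \text{otherwise.} \end{cases} \]
So the connected component containing $M$ is a smooth projective curve $C$. The obstruction to a universal family on $C\times X$ lies in the Brauer group of $C$, which vanishes by Tsen's theorem.

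Let $\Phi\colon\Db(C)\to\Db(X)$ be the functor whose kernel is a universal family. It sends each skyscraper sheaf to the corresponding stable sheaf. The displayed formula is the hypothesis of the Bondal-Orlov criterion \cite[Prop.~7.1]{Huy}, so $\Phi$ is fully faithful. Then $K_0(C)$ is a direct summand of the free abelian group $K_0(X)$. Hence $\Pic^0(C)$ has no torsion, and $C\cong\IP^1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:delpezzo}
An object on a del Pezzo surface $X$ is spherelike if and only if it is one of the following:
\begin{enumerate}
\item a sum of two mutually orthogonal exceptional objects;
\item the image of a skyscraper sheaf under a fully faithful functor $\Db(\IP^1)\to\Db(X)$.
\end{enumerate}
The first kind is $0$-spherelike. The second kind is $1$-spherelike, and it is a shift of a vector bundle or of a line bundle on a fibre of a conic bundle.
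\end{theorem}

\begin{proof}
Both kinds are spherelike of the stated degree. A decomposable spherelike object is of the first kind. An indecomposable one is covered by Propositions~\ref{prop:sheaf}, \ref{prop:torsion} and \ref{prop:bundle}, together with Lemma~\ref{lem:locfree}.
\end{proof}

\begin{corollary}\label{cor:pairs}
The indecomposable spherelike objects on $X$ are the cones of non-zero morphisms $A\to B$, where $(A,B)$ is an exceptional pair with $\Hom^\bullet(A,B)=\kk^2$.
\end{corollary}

\begin{proof}
Such a pair generates the derived category of the Kronecker quiver, which is $\Db(\IP^1)$. The equivalence sends $(A,B)$ to $(\OO(-1),\OO)$ and the cones to skyscraper sheaves. Conversely, a fully faithful functor sends $(\OO(-1),\OO)$ to such a pair.
\end{proof}

By \cite{KO}, every exceptional pair on $X$ is part of a full exceptional collection, and any two full collections are related by mutations and shifts. This gives the construction of all spherelike objects mentioned in the introduction.

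\section{Blow-ups of K3 surfaces}

\noindent
Here the canonical section takes the place of the anticanonical curve.

\begin{theorem}\label{thm:K3}
Let $\pi\colon X\to Y$ be the blow-up of a K3 surface in distinct points, with exceptional curves $R_1,\ldots,R_n$. The spherelike objects on $X$ are
\begin{enumerate}
\item $\pi^*S\otimes\OO_X(\sum_j a_jR_j)$, with $S\in\Db(Y)$ spherical and $a_j\in\mathbb{Z}$;
\item $\OO_{R_j}(a)[l]\oplus\OO_{R_k}(b)[m]$, with $j\neq k$.
\end{enumerate}
\end{theorem}

\begin{proof}
These objects are spherelike. Conversely, let $F$ be spherelike. Put $R=\sum_jR_j$, so that $\omega=\OO_X(R)$. Let $i_j\colon R_j\to X$ be the inclusion and $F_j=i_j^*F$. The canonical section gives a triangle
\[ F\xrightarrow{\;s\;}F\otimes\omega\to Q=\bigoplus_j i_{j*}F_j(-1) . \]

Assume $s\neq0$. Then $\Hom^2(F,F)\neq0$ by Serre duality. So $F$ is $2$-spherelike and $Q$ is its asphericity. By \eqref{eq:asph} and adjunction,
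\[ \Hom^\bullet_{R_j}(F_j,F_j(-1))=0\qquad\text{for all } j. \]
The complex $F_j$ is a sum of shifted sheaves on $\IP^1$. The vanishing excludes torsion summands and forces all line bundles occurring in $F_j$ to have the same degree $b_j$. If $F_j=0$, put $b_j=0$.

Then $G=F\otimes\OO_X(\sum_jb_jR_j)$ restricts to a sum of shifted trivial bundles on each $R_j$. Thus $\Hom^\bullet(G,\OO_{R_j}(-1))=0$ for all $j$. By Orlov's blow-up formula \cite[\S11.2]{Huy}, we have $G\cong\pi^*S$ for some $S\in\Db(Y)$. This object is $2$-spherelike, hence spherical because $\omega_Y$ is trivial.

Assume $s=0$. Then $F[1]$ is a direct summand of $Q$. By the Krull-Schmidt property and Lemma~\ref{lem:nopoints}, $F$ is a sum of shifted line bundles on the curves $R_j$. These are exceptional objects, so there are exactly two summands and they are orthogonal. Two line bundles on the same curve $R_j$ have Euler pairing $1$. Hence the summands lie on different curves.
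\end{proof}

\section{Minimal surfaces}

\subsection{The support}

\begin{lemma}\label{lem:support}
Let $F\in\Db(X)$ and let $\pi\colon X\to B$ be a morphism to a smooth projective variety. If the support of $F$ dominates $B$, then $H^1(\OO_B)\to\Hom^1(F,F)$ is injective. If $F$ has support $X$, then moreover $H^0(\omega)\to\Hom(F,F\otimes\omega)$ is injective.
\end{lemma}

\begin{proof}
Choose $j$ and an ample line bundle $L$ such that the sheaf $G=R^0\pi_*(\HH^j(F)\otimes L)$ has positive rank. Let $\alpha\in H^1(\OO_B)$ be the class of an extension $0\to\OO_B\to V\to\OO_B\to0$.

If $\alpha$ acts as zero on $F$, then the triangle $F\to F\otimes\pi^*V\to F$ splits. So does the induced extension of $\HH^j(F)$ by itself, and hence so does $0\to G\to G\otimes V\to G\to0$. Taking the trace gives $\operatorname{rk}(G)\,\alpha=0$.

The second claim is seen at the generic point of $X$.
\end{proof}

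In particular, an object with support $X$ has $\dim\Hom^\bullet(F,F)\geq1+q+p_g$. If $p_g+q\geq2$, all spherelike objects therefore have proper support. By Lemma~\ref{lem:nopoints}, this support is of pure dimension one.

\subsection{Objects supported on curves}

Let $F$ be a spherelike object whose support is a curve $Z$. Write $\EE^n=\sExt^n(F,F)$, and let $\PP^n$ be the quotient of $\EE^n$ by its largest subsheaf of finite length. These sheaves are supported on $Z$. So the local-to-global spectral sequence consists of exact sequences
\begin{equation}\label{eq:localglobal}
 0\to H^1(\EE^{n-1})\to\Hom^n(F,F)\to H^0(\EE^n)\to0 .
\end{equation}
We have $h^0(\PP^n)\leq h^0(\EE^n)$ and $h^1(\PP^n)=h^1(\EE^n)$. Hence
\begin{equation}\label{eq:two}
 \sum_n\big(h^0(\PP^n)+h^1(\PP^n)\big)\leq2 .
\end{equation}
The identity of $F$ is a section of $\PP^0$ which is non-zero at every generic point of $Z$. Thus $h^0(\PP^0)\geq1$, and the effective cycle $c_1(\PP^0)$ contains every component of $Z$.

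\begin{lemma}\label{lem:duality}
For all $n$, we have $\chi(\PP^n)+\chi(\PP^{1-n})=-K.c_1(\PP^n)$.
\end{lemma}

\begin{proof}
The complex $F^\vee\otimes F$ is isomorphic to its derived dual. Its cohomology sheaves $\EE^n$ are torsion, so $\sExt^p(\EE^n,\OO_X)=0$ unless $p\in\{1,2\}$. This gives exact sequences
\[ 0\to\sExt^2(\EE^{1+n},\OO_X)\to\EE^{1-n}\to\sExt^1(\EE^n,\OO_X)\to0 . \]
The left term has finite length. The right term equals $\sExt^1(\PP^n,\OO_X)$ and is pure of dimension one. Hence $\PP^{1-n}\cong(\PP^n)^\vee[1]$. By Serre duality,
\[ \chi(\PP^{1-n})=-\chi(\PP^n\otimes\omega)=-\chi(\PP^n)-K.c_1(\PP^n). \qedhere \]
\end{proof}

\begin{proposition}\label{prop:nef}
Assume $K.C\geq0$ for all components $C$ of $Z$. Then $K.C=0$ for all of them, and $F$ is spherical or $1$-spherelike.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:duality} and \eqref{eq:two} give
\[ 0\geq-K.c_1(\PP^0)=\chi(\PP^0)+\chi(\PP^1)\geq1-h^1(\PP^0)-h^1(\PP^1)\geq0 . \]
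So equality holds throughout. Thus $K.C=0$ for all $C\subset Z$, and one of $H^1(\EE^0)$ and $H^1(\EE^1)$ is non-zero. By \eqref{eq:localglobal}, $F$ is $1$-spherelike or $2$-spherelike.

Assume that $F$ is $2$-spherelike. Then $H^0(\EE^0)=\kk$ and $H^1(\EE^0)=0$. Define the curve $W\subset X$ by letting $\OO_W$ be the image of $\OO_X\to\EE^0$. Then $\EE^0$ is a coherent sheaf of $\OO_W$-algebras and $H^0(\OO_W)=\kk$. The line bundles on $W$ of degree zero on every component form the connected algebraic group $\Pic^0(W)$; see \cite[\S9.2]{BLR}. It contains $\omega|_W$.

Let $G\subset\Pic^0(W)$ consist of those $L$ for which $\EE^0\otimes L$ has a global section that is locally a unit. This is a subgroup, since such sections can be multiplied and inverted.

Tensor $\EE^0$ with a Poincar\'e bundle on $W\times\Pic^0(W)$. Because $H^1(\EE^0)=0$, the section $1$ over the origin extends over a neighbourhood of the origin, by cohomology and base change. Being a unit is an open condition and $W$ is proper. So $G$ contains a neighbourhood of the origin, and therefore $G=\Pic^0(W)$.

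Hence $\EE^0\otimes\omega$ has a section which is locally a unit. As in \eqref{eq:localglobal}, it lifts to a morphism $F\to F\otimes\omega$. This morphism is locally invertible, so it is an isomorphism and $F$ is spherical.
\end{proof}

\subsection{The classification}

A minimal surface with $p_g+q\geq2$ has nef canonical class or is a $\IP^1$-bundle over a curve of genus at least two. For this and the other facts from the classification of surfaces used below, see \cite{BHPV}.

\begin{theorem}\label{thm:minimal}
Let $X$ be a minimal surface with $p_g+q\geq2$, and let $F\in\Db(X)$ be spherelike.
\begin{enumerate}
\item If $X$ is ruled, then $F$ is a shifted line bundle on a fibre.
\item If $K$ is nef, then $F$ is spherical, or else $X$ has Kodaira dimension one and $F$ is a $1$-spherelike object supported on a multiple fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases the support $Z$ of $F$ is a curve.

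(1) The base has genus at least two and $\ext^1(F,F)\leq1$. By Lemma~\ref{lem:support}, $Z$ is a union of fibres. Let $m$ be the total length of $\bigoplus_n\EE^n$ at the generic points of $Z$. Fibres have canonical degree $-2$. So summing Lemma~\ref{lem:duality} over $n$ gives $\sum_n\chi(\PP^n)=m$, and $m\leq2$ by \eqref{eq:two}.

The local ring at a generic point of $Z$ is a discrete valuation ring. Over it, $F$ is a sum of shifted cyclic modules, of lengths $a_j$ say. This point contributes $2\sum_{j,k}\min(a_j,a_k)$ to $m$. Hence $Z$ is a single fibre, and there is a single summand, of length one. By Lemma~\ref{lem:nopoints}, $F$ is then a shift of a pure sheaf of generic length one on this fibre, that is, of a line bundle.

(2) Assume that $F$ is not spherical. By Proposition~\ref{prop:nef}, it is $1$-spherelike and $K.C=0$ for all $C\subset Z$. As $F$ is indecomposable, $Z$ is connected. As $F\not\cong F\otimes\omega$, the bundle $\omega$ is not trivial on any neighbourhood of $Z$.

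This excludes Kodaira dimension zero, where $p_g+q\geq2$ makes $X$ abelian. It also excludes general type. There $Z$ is contracted to a point of the canonical model, from which $\omega$ is the pull-back of a line bundle.

In Kodaira dimension one, $Z$ lies in a fibre of the elliptic fibration. The canonical bundle formula shows that $\omega$ is trivial near every non-multiple fibre. So this fibre is multiple.
\end{proof}

\begin{corollary}\label{cor:dagger}
On the surfaces of Theorems~\ref{thm:delpezzo}, \ref{thm:K3} and \ref{thm:minimal}, a spherelike object satisfies \SOT\ if and only if it is not one of the $1$-spherelike objects on multiple fibres in Theorem~\ref{thm:minimal}(2).
\end{corollary}

\begin{proof}
A sum of two orthogonal exceptional objects is spherical in the admissible subcategory they generate. Apart from the stated exception, every other object in the three theorems is the image of a spherical object on a smooth projective curve or surface under a fully faithful functor. The image of such a functor is admissible.

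In the exceptional case, $\chi(\OO_X)\geq0$ and $p_g+q\geq2$ imply $p_g>0$. So $K$ is nef and effective. By \cite{Pir2}, the only non-zero admissible subcategory is then $\Db(X)$, and a $1$-spherelike object is not spherical there.
\end{proof}

Whenever $F$ is spherical in an admissible subcategory $\CC$, its spherical subcategory is $\DD_F=\sod{\CC^\perp\cap\lorth F,\,\CC}$ by \cite[Thm.~4.7]{HKP}. So this formula describes every spherical subcategory on a del Pezzo surface, and on a blow-up of a K3 surface in distinct points.

\section{Examples}\label{sec:examples}

\subsection{Del Pezzo surfaces}

\begin{example}\label{ex:plane}
There are no spherelike objects on $\IP^2$. For two objects $A$ and $B$, Riemann-Roch gives
\[ \chi(A,B)-\chi(B,A)=3\big(\operatorname{rk}(A)\,c_1(B)-\operatorname{rk}(B)\,c_1(A)\big). \]
This is never $2$, so there is no pair as in Corollary~\ref{cor:pairs}.

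If $A$ and $B$ are orthogonal exceptional objects, their vectors $(\operatorname{rk},c_1)$ are proportional by the same formula. By \eqref{eq:RR}, these vectors are primitive with non-zero rank, and they determine the classes. Hence $[A]=\pm[B]$ and $\chi(A,B)=\pm1$, a contradiction.

Every other del Pezzo surface has a conic bundle structure, and therefore has spherelike objects.
\end{example}

\begin{example}\label{ex:quadric}
On $\IP^1\times\IP^1$, mutating $\OO$ through the orthogonal pair $\OO(1,0)$, $\OO(0,1)$ gives an exceptional bundle $B$ of rank three:
\[ 0\to\OO\to\OO(1,0)^2\oplus\OO(0,1)^2\to B\to0 . \]
The pair $(\OO(1,0),B)$ is exceptional, with $\Hom^\bullet(\OO(1,0),B)=\kk^2$. By Theorem~\ref{thm:delpezzo}, the cones of the non-zero maps $\OO(1,0)\to B$ are $1$-spherelike vector bundles of rank two.
\end{example}

\subsection{The limits of the classification}

\begin{example}
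Let $D\subset X$ be a smooth elliptic curve whose normal bundle $N$ has degree zero and is non-trivial. Then $H^\bullet(N)=0$, so $\OO_D$ is $1$-spherelike. Smooth multiple fibres are of this kind, so the exceptional case of Theorem~\ref{thm:minimal} occurs.

Another instance is the anticanonical curve on the blow-up of $\IP^2$ in nine general points. The deformations of $\OO_D$ are the line bundles of degree zero on $D$. Since no open subset of $\IP^1$ maps injectively to $\Pic^0(D)$, the sheaf $\OO_D$ is not a point of a pencil. Thus Theorem~\ref{thm:delpezzo} already fails for $K^2=0$.
\end{example}

\begin{example}
Blow up a point of a K3 surface $Y$, and then a point on the exceptional curve. The strict transform $C$ of that curve is a $(-2)$-curve. The sheaf $\OO_C(-1)$ is spherical and is of neither form in Theorem~\ref{thm:K3}. So the centres must be distinct there.

Moreover, Serre duality gives $\Hom^\bullet(\OO_C(-1),\OO_X)=0=\Hom^\bullet(\OO_C(-1),\omega)$. Hence $\OO_C(-1)$ lies in $\DD_{\OO_X}$, but not in $\pi^*\Db(Y)$. The equality of these two categories in \cite[Prop.~5.5]{HKP} therefore does not extend to infinitely near centres.
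\end{example}

\begin{example}
The hypothesis $p_g+q\geq2$ is needed in Theorem~\ref{thm:minimal}. On a minimal surface of general type with $p_g=1$ and $q=0$, the structure sheaf is $2$-spherelike and not spherical. It does not satisfy \SOT, by \cite{Pir2}.

On an Enriques surface, the cone of the non-zero morphism $\OO_X[-2]\to\omega$ is $3$-spherelike; compare \cite[Ex.~4.5.12]{HM}. On the surfaces of our main theorem, only the degrees $0$, $1$ and $2$ occur.
\end{example}

\end{document}
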